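\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\Wb}{\overline{W}}

\title[Potentials for Grassmannian cluster algebras]{Rigidity and uniqueness
of potentials for Grassmannian cluster algebras: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang and Zhang proved that the quiver with potential of a Grassmannian cluster
algebra is rigid and Jacobi-finite, and that its quiver carries no other
non-degenerate potential up to right-equivalence. We give a short proof from the
axioms of a Postnikov diagram. It uses no initial seed and no geometric exchange,
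and it applies to every connected diagram. The main point is that a simple cycle
contains all the arrows, except possibly one, of some face that it encloses.
Compatibility of mutation with geometric exchange, previously an ingredient of the
proof, becomes a consequence.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Postnikov diagram $D$ is a system of oriented strands in a disc \cite{P06}. It
determines a planar quiver $Q(D)$, and the signed sum of the faces of this quiver
is a potential $W(D)$ in the sense of Derksen, Weyman and Zelevinsky \cite{DWZ08}.
For a $(k,n)$-diagram, $Q(D)$ is the exchangeable part of a seed of Scott's cluster
structure on the Grassmannian $\mathrm{Gr}(k,n)$ \cite{S06}. The quivers with
potentials (QPs) of this cluster algebra are, by definition, those
mutation-equivalent to such a pair $(Q(D),W(D))$. This paper gives a direct proof
of the following theorem.

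\begin{theorem}\label{main}
Let $D$ be a connected reduced Postnikov diagram, for instance a reduced
$(k,n)$-diagram, and let $(Q',W')$ be mutation-equivalent to $(Q(D),W(D))$. Then
\begin{enumerate}
\item $(Q',W')$ is rigid, and hence non-degenerate;
\item its Jacobian algebra is finite dimensional;
\item every non-degenerate potential on $Q'$, and in particular every rigid one,
is right-equivalent to $W'$.
\end{enumerate}
\end{theorem}

For $(k,n)$-diagrams this is the main theorem of Chang and Zhang
\cite[Theorems 2.7, 2.10 and 2.14]{CZ23}; see \cite{BIRS11,K19} for earlier proofs
of rigidity. They compute in an initial grid, whose diagram depends on the parities
of $k$ and $n$. To reach the other diagrams they need two more results: Postnikov's
theorem that all $(k,n)$-diagrams are linked by geometric exchanges, and the
compatibility of these exchanges with mutation of QPs.

The same two results are needed by the other arguments that start from a special
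seed. These include the triangular grid of \cite[Example 8.7]{DWZ08} and the
inductions by mutation and triangular extension in \cite{L13,MS16,CG23,C26}. Hua
and Zhou \cite{HZ26} have recently shown that any two rigid potentials on a quiver
are right-equivalent. Given (1), this yields the part of (3) about rigid potentials.

We work in the given diagram instead. By following one extremal strand, we show
that a Jacobian relation can shrink any simple cycle which is not a face
(Lemmas \ref{ear} and \ref{shrink}). Every cycle is therefore a power of a face in
the Jacobian algebra, and the three assertions follow quickly. Apart from the
construction of $Q(D)$, we quote only basic properties of mutation and the fact
that a non-degenerate potential contains every chordless cycle.

Several ideas come from earlier work. Reducing cycles to powers of a face, and
moving that face to the boundary, is the plan of \cite{CZ23} in the grid. For
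arbitrary diagrams the reduction is a special case of the description of all paths
in a dimer algebra by Baur, King and Marsh \cite[\S9]{BKM16}, which adapts
\cite{B12} and is extended in \cite{CKP24}. We do not use that description. The
arcs of Section \ref{s:degree} are a version of the weights of \cite[\S4]{BKM16},
and Lemma \ref{tile} is known from there; compare the properly ordered dimer models
in \cite{IU10}. Our special arrows form a matching of the kind studied by Muller
and Speyer \cite{MS17}, and such a matching is known to have no alternating cycle;
see \cite{PSW09,AGPR19}. We include short proofs of both facts. The removal of
higher terms in Theorem \ref{unique} is the usual one from \cite{DWZ08,GLS16}. Our
contribution is the use of the matching to shrink cycles, and the direct proof that
results.

As applications we recover two further statements of \cite{CZ23}.

\begin{corollary}\label{cor}
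Geometric exchanges of $D$ induce mutations of $(Q(D),W(D))$. Within the mutation
class of this QP, the quiver determines the potential up to right-equivalence.
\end{corollary}

Section \ref{s:prelim} contains the definitions and the quoted results.
Theorem \ref{main} is proved in Section \ref{s:proof}, and the applications are in
Section \ref{s:app}.

\section*{Conventions}
We work over $\C$ and compose paths from right to left. A \emph{cycle} is a closed
path of positive length, so it has a base vertex. It is \emph{simple} if its arrows
have distinct sources. If $pq$ is a cycle, then $qp$ is a \emph{rotation} of it.

\section{Preliminaries}\label{s:prelim}

\subsection{Quivers with potentials}
We follow \cite{DWZ08}. A \emph{potential} $W$ on a quiver $Q$ is a possibly
infinite linear combination of cycles. Two potentials are \emph{cyclically
equivalent}, written $\sim$, if they agree once each cycle is identified with its
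rotations. They are \emph{right-equivalent} if an automorphism of the complete path
algebra fixing the vertices takes one to the other, up to $\sim$. The
\emph{Jacobian ideal} is the closed ideal generated by the cyclic derivatives
$\partial_\alpha W$, and the \emph{Jacobian algebra} is the quotient by it.

The QP $(Q,W)$ is \emph{Jacobi-finite} if this algebra is finite dimensional, and
\emph{rigid} if each cycle is cyclically equivalent to an element of the Jacobian
ideal. It is \emph{reduced} if $W$ has no term of length two, and
\emph{non-degenerate} if neither it nor any of its iterated mutations has a
$2$-cycle.

\begin{proposition}[{\cite[\S\S5--8]{DWZ08}}]\label{dwz}
Mutation at a vertex lying on no $2$-cycle is an involution on right-equivalence
classes of reduced QPs, and it preserves rigidity and Jacobi-finiteness. On the
quiver of a non-degenerate QP it acts by ordinary quiver mutation. A rigid reduced
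QP is non-degenerate.
\end{proposition}

A cycle is \emph{chordless} if it is simple and contains every arrow joining two of
its vertices.

\begin{proposition}[{\cite[Proposition 2.4]{GLS16}}]\label{gls}
Up to rotation, each chordless cycle has non-zero coefficient in every
non-degenerate potential.
\end{proposition}

\subsection{Postnikov diagrams}
Take a disc with $n\ge3$ marked points on its boundary circle. A \emph{Postnikov
diagram} $D$ consists of $n$ oriented \emph{strands} in the disc, with one starting
and one ending at each marked point. Marked points count as crossings, as if the
strands were slightly prolonged. The axioms are as follows.
\begin{enumerate}
\item[(P1)] There are finitely many crossings, each a transverse crossing of two
strands.
\item[(P2)] Along a strand, the crossings come alternately from the left and from
the right.
\item[(P3)] Each strand is a simple arc.
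\item[(P4)] Two strands followed forwards from a crossing never meet again.
\end{enumerate}
We always assume that the union of the strands is connected. This holds for a
\emph{$(k,n)$-diagram}, in which the strand starting at $i$ ends at $i+k$, because
the strands starting at $i$ and $i+1$ meet.

We recall the construction of the quiver; see \cite[\S\S2--3]{BKM16} or
\cite[\S2]{CKP24}. The strands cut the disc into clockwise, anticlockwise and
alternating regions. The quiver $\Qb$ has a vertex in each alternating region and
an arrow through each crossing. We use the same letter for an arrow and its
crossing. If $\alpha$ is drawn pointing north, then one strand $r(\alpha)$ runs
through it towards the north-east, and the other strand $l(\alpha)$ runs towards
the north-west. The region to the west is anticlockwise and the region to the east
is clockwise. The vertices of boundary regions and the arrows at marked points are
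\emph{frozen}, and are drawn on the circle.

The quiver $\Qb$ is connected and divides the disc into \emph{faces}. A face
contains one oriented region, and is bounded by the arrows through the corners of
that region. These arrows, read from any base vertex, form a \emph{fundamental
cycle}. A frozen arrow lies on one face, and an unfrozen arrow lies on two faces of
opposite orientations. The diagram is \emph{reduced} if no face is a digon, that
is, if no untwisting move applies.

Let $\Wb$ be the sum of the clockwise fundamental cycles minus the sum of the
anticlockwise ones, with one term for each face. Deleting the frozen vertices,
together with all arrows and terms that meet them, gives the QP
$(Q,W)=(Q(D),W(D))$.

\section{Quivers with potentials of Postnikov diagrams}\label{s:proof}

We first grade $\Qb$ so that the faces have degree one. We then show how to shrink
cycles, and deduce the three parts of Theorem \ref{main}.

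\subsection{The degree}\label{s:degree}
Give the circle length $1$, with the marked points equally spaced. For an arrow
$\alpha$, let $I_\alpha$ be the arc running anticlockwise from the end point of
$r(\alpha)$ to the end point of $l(\alpha)$. Let $\deg\alpha$ be its length, so
that $\frac1n\le\deg\alpha<1$, and extend $\deg$ additively to paths.

\begin{lemma}\label{tile}
The arcs of the arrows of a face go once around the circle, end to end. Hence
fundamental cycles have degree $1$, and the sides of an oriented region lie on
distinct strands.
\end{lemma}

\begin{proof}
After a reflection, the face is anticlockwise. Let $\alpha_1,\dots,\alpha_d$ be its
arrows in cyclic order. The side of its region from $\alpha_j$ to $\alpha_{j+1}$
lies on $l(\alpha_j)=r(\alpha_{j+1})$. So each arc begins where the previous one
ends, and together they go $N$ times around the circle for some $N$.

Join a point $o$ of the region to the corners by disjoint spokes. Let $\gamma_j$
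follow the spoke to $\alpha_j$, and then follow $r(\alpha_j)$ to its end. Beyond
the spokes, $\gamma_j$ and $\gamma_{j+1}$ lie on the two strands leaving
$\alpha_j$. By (P3) and (P4) they are simple and meet only at $o$, so with
$I_{\alpha_j}$ they bound a sector $S_j$. The anticlockwise boundaries of the $S_j$
add up to $N$ times the circle, so a generic point of the disc lies in exactly $N$
sectors. Near $o$, the sector $S_j$ is the angle between spokes $j$ and $j+1$.
Hence $N=1$.
\end{proof}

Choose an unmarked point $*$ on the circle, and call $\alpha$ \emph{special} if
$*\in I_\alpha$. Order the strands by their end points, going anticlockwise
from $*$. Lemma \ref{tile} gives the following.
\begin{itemize}
\item[($*$)] Each face has exactly one special arrow. Among the sides of an
oriented region, the one on the earliest strand has the special corner as one of
its two ends.
\end{itemize}

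\subsection{Rigidity and finite dimension}
The next lemma is the main step. It holds for every choice of $*$.

\begin{lemma}\label{ear}
Every simple cycle $c$ of $\Qb$ encloses a face whose non-special arrows all lie
on $c$.
\end{lemma}

\begin{proof}
Suppose not. We take $c$ anticlockwise; in the other case, exchange the two
orientations in what follows. Walk from face to face inside $c$ by this rule. Leave
an anticlockwise face across a non-special arrow that is not on $c$. Leave a
clockwise face across its special arrow. The latter arrow is not on $c$ either,
because the enclosed faces along $c$ are anticlockwise.

The walk stays inside $c$, so it eventually repeats a face. This gives a simple
closed curve $\Gamma$ which runs through oriented regions and passes from each to
the next at a crossing. These crossings are alternately special and non-special, so
$\Gamma$ contains the special corner of every region it visits. The strands meet
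$\Gamma$ only at these crossings, and they cross it in the direction of the arrow.
Since $\Gamma$ passes special arrows from east to west and the others from west to
east, the strands cross $\Gamma$ in the same sense at all special crossings: always
inwards or always outwards.

Let $\sigma$ be the earliest strand that bounds a visited region. By ($*$), any
side of a visited region that lies on $\sigma$ has a special crossing of $\Gamma$
as an end. In particular $\sigma$ meets $\Gamma$. Suppose it does so at a
non-special crossing. Then its segments just before and just after that crossing
are sides of visited regions, so $\sigma$ also meets $\Gamma$ both earlier and
later. Thus the first and the last meeting of $\sigma$ with $\Gamma$ are special.
But $\sigma$ starts and ends on the circle, so it crosses inwards at the first and
outwards at the last. This is a contradiction.
\end{proof}

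An unfrozen arrow $\alpha$ lies on two fundamental cycles $\alpha p_\alpha$ and
$\alpha q_\alpha$. A \emph{flip} of a path replaces a subpath $p_\alpha$ by
$q_\alpha$, or conversely. Flips preserve end points and degree.

\begin{lemma}\label{shrink}
Every cycle $c$ of $\Qb$ can be changed by flips into one that has a fundamental
cycle as a subpath.
\end{lemma}

\begin{proof}
Every cycle has a simple cycle as a subpath. So we may assume that $c$ is simple,
and use induction on the number of faces it encloses. Choose $*$ so that the first
arrow of $c$ is special. Let $f$ be the face given by Lemma \ref{ear}, and write
its boundary as $\beta p$ with $\beta$ special. The path $p$ runs along $c$ and
avoids its first arrow, so it is a subpath of $c$.

If $\beta$ lies on $c$, then $c$ is fundamental. Otherwise $c$ also encloses the
second face $\beta q$ of $\beta$, and we flip $p$ to $q$. The new cycle stays in
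the closed disc bounded by $c$ and uses no arrow of $p$. So a simple cycle
contained in it encloses only faces enclosed by $c$, and does not enclose $f$.
Apply the induction hypothesis to such a simple subpath.
\end{proof}

\begin{theorem}\label{rigid}
The QP $(Q,W)$ is rigid and Jacobi-finite. Moreover, the degree of every cycle of
$\Qb$ is a positive integer.
\end{theorem}

\begin{proof}
Let $A$ be the ordinary path algebra of $Q$ modulo the ideal generated by the
$\partial_\alpha W$. We evaluate paths of $\Qb$ in $A$, giving the value $0$ to
those that meet a frozen vertex. Flips preserve values. Indeed, if $\alpha$ is in
$Q$ then $p_\alpha=q_\alpha$ is the relation $\partial_\alpha W=0$, and otherwise
both paths have a frozen end.

\smallskip
\textbf{Step 1: cycles.}
All fundamental cycles based at a vertex $v$ have the same value $\omega_v$. This
value is $0$ if $v$ is frozen, and otherwise the cycles of neighbouring faces
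around $v$ differ by a flip. An arrow $\alpha\colon u\to v$ lies on some
fundamental cycle $\alpha p$, and then
\begin{equation}\label{e:move}
\omega_u=p\alpha,\qquad \omega_v=\alpha p .
\end{equation}
Thus $\alpha\omega_u=\omega_v\alpha$, and $\omega=\sum_v\omega_v$ is central in
$A$. By Lemma \ref{shrink}, a cycle $c$ at $v$ has the value $\omega c'$, where
$c'$ is a cycle or trivial path at $v$ of degree $\deg c-1$. By induction,
$m=\deg c$ is a positive integer and
\begin{equation}\label{e:power}
c=\omega_v^{\,m}\quad\text{in }A .
\end{equation}

\smallskip
\textbf{Step 2: rigidity.}
By \eqref{e:move}, $\omega_u^m$ and $\omega_v^m$ are the values of two rotations of
one cycle. The quiver $\Qb$ is connected and has a frozen vertex. So every
$\omega_v^m$ with $m\ge1$ is zero modulo differences of rotations. By
\eqref{e:power} the same holds for every cycle, which proves rigidity.

\smallskip
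\textbf{Step 3: finite dimension.}
By \eqref{e:move}, $\omega_u^{m+1}=p\,\omega_v^m\alpha$ and
$\omega_v^{m+1}=\alpha\,\omega_u^m p$. So nilpotence of $\omega_v$ spreads from the
frozen vertices to all vertices, and $\omega^M=0$ for some $M$. A path whose length
is the number of vertices of $Q$ contains a cycle, so it lies in $\omega A$ by
\eqref{e:power}. Paths $M$ times as long therefore vanish. Hence $A$ is finite
dimensional and equals the Jacobian algebra.
\end{proof}

\subsection{The uniqueness}
From now on $D$ is reduced.

\begin{lemma}\label{one}
The cycles of degree $1$ in $\Qb$ are the fundamental cycles, and they are
chordless.
\end{lemma}

\begin{proof}
A path $\beta\alpha$ of length two lies on at most one face. Otherwise the two
strands leaving $\alpha$ would meet again at $\beta$, against (P4). Now $p_\alpha$
and $q_\alpha$ have length at least two. So a fundamental cycle containing
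$p_\alpha$ is $\alpha p_\alpha$ or $p_\alpha\alpha$, and likewise for $q_\alpha$.
Thus flips take fundamental cycles to fundamental cycles. A cycle of degree $1$ is
linked by flips to a fundamental cycle by Lemma \ref{shrink}, so it is fundamental.

A fundamental cycle $c$ is simple, since a repeated vertex would split it into two
cycles of degree at least $1$. Let an arrow $\beta$ join two vertices of $c$, and
close it up by a path $p$ along $c$. The cycle $\beta p$ has degree less than $2$,
so it is fundamental. Then $p$ has length at least two, so $\beta p$ and $c$ bound
the same face. Hence $\beta$ lies on $c$.
\end{proof}

\begin{lemma}\label{scale}
By rescaling arrows, one can multiply the fundamental cycles of the faces by any
prescribed non-zero scalars.
\end{lemma}

\begin{proof}
We prove this for every set of faces, by induction on its size. An arrow on the
boundary of their union lies on just one of them. Deal with the other faces first,
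and then rescale this arrow.
\end{proof}

\begin{theorem}\label{unique}
Every non-degenerate potential $S$ on $Q$ is right-equivalent to $W$.
\end{theorem}

\begin{proof}
By Theorem \ref{rigid}, $S=S_1+S_2+\cdots$ with $S_d$ homogeneous of degree $d$. By
Lemma \ref{one} and Proposition \ref{gls}, $S_1$ is, up to $\sim$, a combination of
the terms of $W$ with non-zero coefficients. By Lemma \ref{scale} we may assume
that $S_1=W$.

Suppose that $S\sim W+S_d+S_{d+1}+\cdots$ with $d\ge2$. Since $W$ is rigid and
homogeneous of degree $1$, we have
\[
S_d\sim\sum_\alpha\eta_\alpha\,\partial_\alpha W,
\]
where $\eta_\alpha$ is a combination of paths parallel to $\alpha$ of degree
$\deg\alpha+d-1$. The substitution
$\varphi_d\colon\alpha\mapsto\alpha-\eta_\alpha$ takes $S$ to $W$ plus terms of
degree greater than $d$, up to $\sim$. Apply this for $d=2,3,\dots$ in turn.

Degree and length define the same topology, and $\varphi_d-\mathrm{id}$ raises
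degrees by at least $d-1$. So the composites $\varphi_d\cdots\varphi_2$ converge.
The limit is the identity plus a map that raises degrees, so it is an automorphism.
It takes $S$ to $W$ up to $\sim$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (1) and (2) follow from Theorem \ref{rigid} and Proposition \ref{dwz}. For
(3), let $\mu$ be a sequence of mutations taking $(Q,W)$ to $(Q',W')$, and let $S'$
be a non-degenerate potential on $Q'$. The reverse sequence takes $(Q',S')$ to a
non-degenerate QP on $Q$. This is right-equivalent to $(Q,W)$ by
Theorem \ref{unique}. Applying $\mu$ shows that $S'$ is right-equivalent to $W'$.
\end{proof}

\begin{remark}
Nothing is lost by assuming that $D$ is reduced. Theorem \ref{rigid} does not use
this assumption. So for any $D$, the reduced part of $(Q(D),W(D))$ is rigid and has
no $2$-cycles. Untwisting $D$ changes $Q(D)$ only by cancelling $2$-cycles. By
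Theorem \ref{unique}, that reduced part is therefore the QP of the untwisted
diagram.
\end{remark}

\section{Applications}\label{s:app}

\subsection{Geometric exchanges}
Let $R$ be an internal alternating region of $D$ with four sides, and let $v$ be
its vertex. The \emph{geometric exchange} at $R$ rearranges the four strands around
$R$ and then untwists any digons. It produces a reduced diagram $D'$ with
$Q(D')=\mu_vQ(D)$ \cite{S06}. By Theorem \ref{main}, $\mu_v(Q(D),W(D))$ and
$(Q(D'),W(D'))$ are non-degenerate QPs on this quiver, and so they are
right-equivalent. This proves the first statement of Corollary \ref{cor}.

Chang and Zhang also prove a version with frozen arrows, for the mutation of iced
QPs defined in \cite{P20}. It plays no part in Theorem \ref{main}. For completeness
we give their local computation, arranged to cover all configurations at once.

\begin{proposition}
Mutation at $v$ takes the iced QP $(\Qb,\Wb)$ of $D$ to that of $D'$, up to
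right-equivalence.
\end{proposition}

\begin{proof}
The mutation is defined, since a $2$-cycle would have degree $1$ and so bound a
digon. By Lemma \ref{scale} we may change the non-zero coefficients of the faces at
will. So it suffices to check that the terms of the potential remain exactly the
faces.

Each of the four faces at $v$ has the form $\alpha\beta p$, with $\alpha\beta$
passing through $v$. Pre-mutation replaces this term by $[\alpha\beta]p$ and
$[\alpha\beta]\beta^*\alpha^*$. Rearranging the strands does the same to the faces.
Put $\gamma=[\alpha\beta]$ and $q=\beta^*\alpha^*$. A digon appears exactly when
$p$ is an arrow $\delta$, and we remove the digons one at a time.

If $\delta$ is unfrozen, let $x\delta$ be its second face. The terms containing
$\gamma$ or $\delta$ may be taken to be
\[
\gamma\delta+\gamma q+x\delta=(\gamma+x)(\delta+q)-xq .
\]
After the substitution $\gamma\mapsto\gamma-x$, $\delta\mapsto\delta-q$, reduction
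deletes $\gamma$ and $\delta$ and leaves $-xq$. Untwisting deletes the same arrows
and creates the face $xq$. If $\delta$ is frozen, the terms are $\gamma(\delta+q)$.
Then reduction and untwisting both delete $\delta$, freeze $\gamma$ and leave
$\gamma q$.
\end{proof}

\subsection{Quivers determine potentials}
Let $(Q',W')$ and $(Q'',W'')$ lie in the mutation class of $(Q(D),W(D))$. Both are
rigid, and so are their opposites. By Theorem \ref{main}(3), any isomorphism from
$Q''$ to $Q'$ takes $W''$ to a potential right-equivalent to $W'$. The same holds
with $(Q'',W'')$ replaced by its opposite. This completes the proof of
Corollary \ref{cor}.

This property and Jacobi-finiteness are the hypotheses of
\cite[Proposition 3.4]{CZ23}. From them Chang and Zhang deduce their comparison of
cluster automorphisms with auto-equivalences of the generalized cluster category.

\end{document}
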